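\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\lmp}[1]{\mathbf{#1}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\Del}{\boldsymbol{\Delta}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\LM}{\mathrm{LM}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\cV}{\mathsf{V}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\Zh}{\mathfrak{Z}}
\newcommand{\om}{\omega}
\newcommand{\cat}{{}^\frown}
\newcommand{\comp}{\mathsf{c}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
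\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The Exact Strength of the Logical Characterization of Bisimulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that logical equivalence and state bisimilarity agree in all
\emph{labelled Markov processes (LMP)} with base space in a pointclass
$\Gamma$ if and only if any two disjoint sets in $\Gamma$ can be
separated by a Lebesgue measurable set. This condition is also
equivalent to the existence of semi-pullbacks, and it is strictly
weaker than the measurability of the sets in $\Gamma$. We use it to find
the consistency strength of the logical characterization for every
projective class: from $\Del^1_2$ up to $\bPi^1_3$ it is independent of
ZFC and needs no large cardinals, while from $\Sig^1_3$ on it is
equiconsistent with an inaccessible. We also show in ZFC that the Zhou
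ordinals of separable LMP, which measure the failure of the
characterization, are exactly the ordinals below $(2^{\aleph_0})^+$.
\end{abstract}

\section{Introduction}

Whether a modal logic can tell apart all non-bisimilar states of a
labelled Markov process (LMP) depends on the space of states.
Desharnais, Edalat and Panangaden \cite{DEP} proved that a small logic
$\calL$ does so over analytic spaces. Their argument rests on the
existence of \emph{semi-pullbacks}, established by Edalat \cite{Edalat}
and refined by Doberkat \cite{Doberkat}. Over arbitrary spaces, Danos et
al.\ \cite{coco} showed that $\calL$ characterizes \emph{event}
bisimilarity, a relation that contains the original \emph{state}
bisimilarity.

S\'anchez Terraf \cite{ST} used a nonmeasurable set to build an LMP in
which the two relations differ. In G\"odel's constructible universe its
base space can be taken $\Del^1_2$, so ZFC does not prove the logical
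characterization for $\Del^1_2$ spaces. In the other direction, Pachl
and S\'anchez Terraf \cite{PST} extended the positive results to
universally measurable spaces, which include the coanalytic ones.

For a class of sets closed under complementation, these two works
combine to say that the characterization is equivalent to the
measurability of all sets in the class. They do not decide the matter
for $\Sig^1_n$ or $\bPi^1_n$, because the counterexample needs a set
\emph{and} its complement to be in the class. One may expect that
measurability is still the right condition.

We show that it is not, and we find the right one. For any pointclass
$\Gamma$, the logical characterization holds over $\Gamma$ spaces if and
only if disjoint sets in $\Gamma$ can be separated by Lebesgue
measurable sets. This is also equivalent to the existence of
semi-pullbacks and to the transitivity of bisimilarity defined by spans
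(Theorem~\ref{th:main}). In ZFC there is a pointclass that has these
properties and contains a nonmeasurable set.

The criterion treats the two sides of the projective hierarchy
differently. The characterization for $\bPi^1_2$ spaces is equivalent to
the measurability of $\Del^1_2$ sets, while for $\Sig^1_2$ spaces it is
equivalent to the strictly stronger measurability of $\Sig^1_2$ sets.
For $\bPi^1_3$ spaces it is consistent relative to ZFC, while for
$\Sig^1_3$ spaces it requires an inaccessible cardinal. We thereby obtain
its consistency strength for every projective class
(Corollary~\ref{c:strength}).

Lastly, we find how badly the characterization can fail. Zhou
\cite{Zhou} obtained state bisimilarity by transfinite iteration of an
operator. Moroni and S\'anchez Terraf \cite{MST} called the number of
steps needed to reach it from event bisimilarity the \emph{Zhou ordinal}.
They proved that over separable metrizable spaces it can be an
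arbitrarily large countable ordinal and that, consistently, it can be
uncountable. We prove in ZFC that it takes every value below
$(2^{\aleph_0})^+$, which is optimal (Theorem~\ref{th:zhou}).

Section~\ref{sec:background} fixes the terminology, and
Section~\ref{sec:thick} contains the measure theory that we need. The
criterion is proved in Section~\ref{sec:criterion} and applied to the
projective classes in Section~\ref{sec:projective}. Zhou ordinals are
the subject of Section~\ref{sec:zhou}. We end with a question that we
could not settle.

\section{Background}\label{sec:background}

We work in ZFC unless stated otherwise, and we put $\cont:=2^{\aleph_0}$.

\subsection{Measurable spaces and pointclasses}

We write $\B(X)$ for the Borel $\sigma$-algebra of a Polish space $X$,
and $m$ for Lebesgue measure on $\I:=(0,1)$. Measures on Polish spaces
are finite Borel measures, and $f_*\mu$ is the image of $\mu$ under $f$.
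A subset $S\subseteq X$ always carries the trace $\sigma$-algebra
$\B(X)|S$.

We use the following standard facts; see \cite{Kechris}. A measurable map
from $S\subseteq X$ to a Polish space extends to a Borel map on $X$.
Analytic sets are measurable for every measure. If $\mu$ is a probability
measure concentrated on a Borel set $D$, there is a Borel $g:\I\to D$
with $g_*m=\mu$, which can be taken to be a Borel isomorphism if $\mu$
is nonatomic.

\begin{definition}
A \emph{pointclass} $\Gamma$ assigns to each Polish space $X$ a family
$\Gamma(X)\supseteq\B(X)$ of subsets of $X$, and is closed under finite
unions, finite intersections and preimages by Borel maps. It is a
\emph{$\sigma$-pointclass} if it is also closed under countable unions
and intersections. A \emph{$\Gamma$ space} is a measurable space
isomorphic to some $S\in\Gamma(X)$.
\end{definition}

The projective classes $\Sig^1_n$, $\bPi^1_n$ and $\Del^1_n$ are
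$\sigma$-pointclasses. So is the class of all sets, whose spaces are the
separable metrizable ones. We consider two regularity properties of a
pointclass.
\begin{description}
\item[$\LM(\Gamma)$:] Every set in $\Gamma(\I)$ is Lebesgue measurable.
\item[$\MS(\Gamma)$:] (\emph{measurable separation}) For all disjoint
  $B,C\in\Gamma(\I)$ there is a Lebesgue measurable $M$ with
  $B\subseteq M$ and $M\cap C=\varnothing$.
\end{description}
If $\Delta$ is the class of the sets that belong to $\Gamma$ together
with their complements, then clearly
\begin{equation}\label{eq:sandwich}
\LM(\Gamma)\implies\MS(\Gamma)\implies\LM(\Delta).
\end{equation}

\subsection{Labelled Markov Processes}

A \emph{kernel} from a measurable space $Z$ to a measurable space $S$
gives a subprobability measure on $S$ for each $z\in Z$, in such a way
that the measure of each fixed set is a measurable function of $z$. Fix a
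nonempty countable set $L$ of labels.\footnote{With uncountably many
labels the characterization can fail even over Polish spaces
\cite{CFKP}. All our counterexamples use the same kernel for every label,
so one label is enough for them.}

\begin{definition}
An \emph{LMP} $\lmp S=\langle S,\calS,\{\tau_a:a\in L\}\rangle$ consists
of a measurable space $\langle S,\calS\rangle$, its \emph{base space},
and kernels $\tau_a$ from that space to itself. A \emph{zig-zag}
$h:\lmp S\to\lmp S'$ is a measurable surjection such that
$\tau_a(s,h^{-1}(Q))=\tau'_a(h(s),Q)$ for all $a\in L$, $s\in S$ and
$Q\in\calS'$.
\end{definition}

Let $\mathbf{LMP}(\Gamma)$ be the category of LMP over $\Gamma$ spaces
and zig-zags. It \emph{has semi-pullbacks} if every cospan
$\lmp S_1\to\lmp S_0\leftarrow\lmp S_2$ can be completed to a commutative
square by a span $\lmp S_1\leftarrow\lmp S\to\lmp S_2$. Two objects are
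\emph{span-bisimilar} if some span in the category joins them.

A set $Q$ is \emph{$R$-closed} if $s\in Q$ and $s\mathrel Rt$ imply
$t\in Q$. For a symmetric relation $R$ on $S$, put
\[
\mathcal O(R):=\{(s,t):\tau_a(s,Q)=\tau_a(t,Q)\text{ for all $a\in L$ and
all $R$-closed }Q\in\calS\}.
\]
We call $R$ a \emph{state bisimulation} if $R\subseteq\mathcal O(R)$. The
greatest one is \emph{state bisimilarity}, $\sim_s$. The logic $\calL$
has the formulas $\top$, $\varphi\wedge\psi$ and
$\langle a\rangle_q\varphi$, with $q\in[0,1]$ rational, where
$\sem{\langle a\rangle_q\varphi}:=\{s:\tau_a(s,\sem\varphi)\geq q\}$. A
$\sigma$-algebra $\mathcal U\subseteq\calS$ is \emph{stable} if
$\tau_a(\cdot,Q)$ is $\mathcal U$-measurable for all $a\in L$ and
$Q\in\mathcal U$.

\begin{theorem}[{\cite[Proposition 5.5]{coco}}]\label{th:coco}
The sets $\sem\varphi$ generate the smallest stable $\sigma$-algebra.
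\end{theorem}

Thus two states satisfy the same formulas if and only if some stable
$\sigma$-algebra does not separate them. This relation is \emph{event
bisimilarity}, $\sim_e$. Induction on formulas gives
${\sim_s}\subseteq{\sim_e}$, so the two are equal exactly when $\sim_e$
is a state bisimulation. The \emph{logical characterization} for
$\Gamma$ is the following statement.
\begin{description}
\item[$\LC(\Gamma)$:] ${\sim_s}={\sim_e}$ in every LMP over a $\Gamma$
  space.
\end{description}

Enumerate the formulas, and let $\theta:S\to2^\om$ send each state to the
sequence of its truth values. Then $s\sim_et$ if and only if
$\theta(s)=\theta(t)$. The preimages of Borel sets under $\theta$ form
the $\sigma$-algebra of Theorem~\ref{th:coco}, whose stability gives
\begin{equation}\label{eq:theta}
s\sim_et\implies\theta_*\tau_a(s,\cdot)=\theta_*\tau_a(t,\cdot)
\quad\text{for all }a\in L.
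\end{equation}

\section{Thick sets and couplings}\label{sec:thick}

A set $S\subseteq X$ is \emph{$\mu$-thick} if every Borel set disjoint
from $S$ is $\mu$-null. For $\mu=m$ we just say \emph{thick}. If $S$ is
$\mu$-thick, then $E\cap S\mapsto\mu(E)$ is a well-defined measure on
$S$, the \emph{trace} of $\mu$. Conversely, a finite measure $\nu$ on $S$
\emph{induces} the measure $E\mapsto\nu(E\cap S)$ on $X$, and $S$ is
thick for it. In particular, a finite or countable product of sets that
are thick for probability measures is thick for the product measure,
since the latter is induced by the product of the traces.

A \emph{hull} of $B\subseteq\I$ is a Borel superset of least measure. If
$D$ is a Borel subset of a hull of $B$, then $B$ is thick for
$m|D:=m(\cdot\cap D)$.

\begin{lemma}\label{l:preimage}
Let $f:X\to Y$ be a Borel map between Polish spaces, $\pi$ a measure on
$X$, $\mu:=f_*\pi$, and $A\subseteq Y$.
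\begin{enumerate}
\item If $A$ is $\mu$-thick, then $f^{-1}(A)$ is $\pi$-thick.
\item If $f^{-1}(A)$ is $\pi$-measurable, then $A$ is $\mu$-measurable.
\end{enumerate}
\end{lemma}
\begin{proof}
For Borel $E\subseteq X$ the set $f(E)$ is analytic. Hence it is
$\mu$-measurable, and $\mu(f(E))\geq\pi(E)$. If $E$ misses $f^{-1}(A)$,
then $f(E)$ misses $A$; this proves 1. For 2, take Borel sets
$E_0\subseteq f^{-1}(A)$ and $E_1\subseteq f^{-1}(A^\comp)$ with conull
union. Then $f(E_0)\subseteq A$ and $f(E_1)\subseteq A^\comp$ are
$\mu$-measurable with conull union.
\end{proof}

\begin{lemma}\label{l:MS}
The following are equivalent for a pointclass $\Gamma$:
\begin{enumerate}
\item $\MS(\Gamma)$.
\item Any two thick sets in $\Gamma(\I)$ meet.
\item For every Polish $X$ and every measure $\mu$ on $X$, the
  intersection of two $\mu$-thick sets in $\Gamma(X)$ is $\mu$-thick.
\end{enumerate}
\end{lemma}
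\begin{proof}
($1\Rightarrow2$) A measurable superset of a thick set is conull, so it
meets every thick set.

($2\Rightarrow3$) Suppose that $B,C\in\Gamma(X)$ are $\mu$-thick and that
$B\cap C$ misses a Borel set $D$ with $\mu(D)>0$. Take a Borel
$g:\I\to D$ such that $g_*m$ is the normalized restriction of $\mu$ to
$D$. Then $g^{-1}(B)$ and $g^{-1}(C)$ are disjoint members of
$\Gamma(\I)$, and they are thick by Lemma~\ref{l:preimage}.

($3\Rightarrow1$) Let $B,C\in\Gamma(\I)$ be disjoint, with hulls $H_B$
and $H_C$, and put $D:=H_B\cap H_C$. Both sets are thick for $m|D$, hence
so is $\varnothing$; that is, $m(D)=0$. The set
$B\cup(H_B\setminus H_C)$ differs from $H_B$ by a subset of $D$, and it
separates $B$ from $C$.
\end{proof}

We also need the gluing theorem for kernels, but only on Polish spaces.

\begin{theorem}[{\cite[Section 2]{PST}}]\label{th:gluing}
Let $f_i:X_i\to X_0$ $(i=1,2)$ be Borel maps between Polish spaces. Let
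$\mu_i$ be kernels from a measurable space $Z$ to $X_i$ such that
$(f_1)_*\mu_1^z=(f_2)_*\mu_2^z$ for all $z\in Z$. Then there is a kernel
$\pi$ from $Z$ to $X_1\times X_2$ such that each $\pi^z$ has marginals
$\mu_1^z,\mu_2^z$ and is concentrated on
$\{(x_1,x_2):f_1(x_1)=f_2(x_2)\}$.
\end{theorem}

In \cite{PST} the maps are surjective; this is arranged by adding a null
copy of $X_0$ to each $X_i$. The next lemma allows us to restrict the
resulting measures to subspaces that need not be measurable.

\begin{lemma}\label{l:coupling}
Assume $\MS(\Gamma)$. Let $\pi$ be a measure on $X_1\times X_2$ with
marginals $\mu_1,\mu_2$, and let $S_i\in\Gamma(X_i)$ be $\mu_i$-thick.
Then $S_1\times S_2$ is $\pi$-thick.
\end{lemma}
\begin{proof}
The sets $S_1\times X_2$ and $X_1\times S_2$ are in $\Gamma$, and they
are $\pi$-thick by Lemma~\ref{l:preimage}. Apply Lemma~\ref{l:MS}(3).
\end{proof}

\section{The criterion}\label{sec:criterion}

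We begin with a variant of the process $\lmp{S_3}$ of \cite{ST}. It is
built from two disjoint thick sets, which are not required to cover $\I$.

Let $B_0,B_1\in\Gamma(\I)$ be disjoint and thick. Put $x:=(0,0)$,
$s_i:=(1,i)$, and
\[
S:=(B_0\times\{0\})\cup(B_1\times\{1\})\cup\{x,s_0,s_1\}
\in\Gamma([0,1]\times\{0,1\}).
\]
Let $\lmp S$ be the LMP on $S$ in which every label has the kernel
\[
\tau((u,i),\cdot):=u\cdot\delta_x\quad(u<1),\qquad
\tau(s_i,\cdot):=\text{the trace of }m\times\delta_i.
\]
The trace exists because $B_i$ is thick. Each $\tau(\cdot,A)$ is
measurable, since off two points it equals $u\cdot\chi_A(x)$. Similarly,
let $\lmp T$ be the LMP on $B_0\cup B_1\cup\{0,1\}$ that assigns
$u\cdot\delta_0$ to each $u<1$ and the trace of $m$ to $1$. The first
projection $p:\lmp S\to\lmp T$ is a zig-zag, and
\begin{equation}\label{eq:mass}
\tau(r,S)=p(r)\quad\text{for all }r\in S.
\end{equation}
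Deleting $s_{1-i}$ from $\lmp S$ leaves an LMP $\lmp S_i$, and $p$
restricts to a zig-zag $\lmp S_i\to\lmp T$. All these processes have
$\Gamma$ base spaces.

\begin{lemma}\label{l:counter}
In $\lmp S$ we have $s_0\sim_es_1$ and $s_0\not\sim_ss_1$. Moreover, no
span of zig-zags joins $\lmp S_0$ and $\lmp S_1$.
\end{lemma}
\begin{proof}
The preimages under $p$ of the measurable sets of $\lmp T$ form a stable
$\sigma$-algebra, so $s_0\sim_es_1$. The set $Q:=B_0\times\{0\}$ is
measurable in $S$, and it equals $p^{-1}(B_0)$ because $B_0$ and $B_1$
are disjoint. By (\ref{eq:mass}), state-bisimilar points have the same
image under $p$. Hence $Q$ is $\sim_s$-closed. Since $\tau(s_0,Q)=1$ and
$\tau(s_1,Q)=0$, we get $s_0\not\sim_ss_1$.

Suppose that $g_i:\lmp U\to\lmp S_i$ $(i=0,1)$ are zig-zags, and let
$\rho$ be one of the kernels of $\lmp U$. By (\ref{eq:mass}),
$p(g_0(w))=\rho(w,U)=p(g_1(w))$ for all $w\in U$. Therefore
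$g_0^{-1}(Q)=g_1^{-1}(Q)$. Choose $w$ with $g_0(w)=s_0$; then
$g_1(w)=s_1$. Now $\rho(w,g_0^{-1}(Q))=1$ and $\rho(w,g_1^{-1}(Q))=0$, a
contradiction.
\end{proof}

It turns out that there is no other obstruction.

\begin{theorem}\label{th:main}
The following are equivalent for every pointclass $\Gamma$:
\begin{enumerate}
\item $\MS(\Gamma)$.
\item $\LC(\Gamma)$.
\item $\mathbf{LMP}(\Gamma)$ has semi-pullbacks.
\item Span-bisimilarity is transitive in $\mathbf{LMP}(\Gamma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If 1 fails, Lemma~\ref{l:MS} provides $B_0$ and $B_1$ as above. Each
$\lmp S_i$ is span-bisimilar to $\lmp T$, by the span formed by the
identity and $p$. So 2 and 4 fail by Lemma~\ref{l:counter}.

($1\Rightarrow2$) Consider an LMP on $S\in\Gamma(X)$. Let $s\sim_et$ and
$a\in L$, and let $Q=E\cap S$ be $\sim_e$-closed, with $E$ Borel. Let
$\mu$ and $\nu$ be the measures on $X$ induced by $\tau_a(s,\cdot)$ and
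$\tau_a(t,\cdot)$. We must show that $\mu(E)=\nu(E)$.

Extend $\theta$ to a Borel map $f:X\to2^\om$. By (\ref{eq:theta}),
$f_*\mu=f_*\nu$. Theorem~\ref{th:gluing} gives a measure $\pi$ with
marginals $\mu,\nu$ that is concentrated on $F:=\{(x,y):f(x)=f(y)\}$.
Since $Q$ is $\sim_e$-closed, the Borel set
\[
\{(x,y)\in F:\chi_E(x)\neq\chi_E(y)\}
\]
misses $S\times S$. It is $\pi$-null by Lemma~\ref{l:coupling}. Hence
$\mu(E)=\pi(E\times X)=\pi(X\times E)=\nu(E)$.

($1\Rightarrow3$) Let $h_i:\lmp S_i\to\lmp S_0$ $(i=1,2)$ be any cospan,
where $\lmp S_j$ has base space $S_j\in\Gamma(X_j)$ and kernels
$\tau^j_a$. Extend $h_i$ to a Borel map $f_i:X_i\to X_0$, and put
\[
Z:=(S_1\times S_2)\cap\{(x_1,x_2):f_1(x_1)=f_2(x_2)\}
\in\Gamma(X_1\times X_2).
\]
Fix $a\in L$. For $z=(z_1,z_2)\in Z$, let $\mu_i^z$ be the measure on
$X_i$ induced by $\tau_a^i(z_i,\cdot)$. Both measures $(f_i)_*\mu_i^z$
are induced by $\tau_a^0(h_1(z_1),\cdot)$, so Theorem~\ref{th:gluing}
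yields a kernel $\pi$. By Lemma~\ref{l:coupling}, $Z$ is $\pi^z$-thick
for every $z$. Thus $\rho_a(z,E\cap Z):=\pi^z(E)$ defines a kernel from
$Z$ to itself.

The projections $Z\to S_i$ are onto because $h_1$ and $h_2$ are. They are
zig-zags for the kernels $\rho_a$ because $\pi^z$ has marginals
$\mu_i^z$. The square commutes by the definition of $Z$.

($3\Rightarrow4$) Given spans
$\lmp S_1\leftarrow\lmp U\to\lmp S_2\leftarrow\lmp U'\to\lmp S_3$,
complete the middle cospan to a square and compose.
\end{proof}

By (\ref{eq:sandwich}), these conditions are equivalent to $\LM(\Gamma)$
if $\Gamma$ is closed under complementation. In general they are weaker,
so the hypothesis of universal measurability in \cite{PST} is not
necessary. The following diagonalization is in the spirit of the
constructions of non-analytic Blackwell spaces \cite{Orkin}.

\begin{prop}\label{p:bernstein}
There is a pointclass $\Gamma$ such that $\LC(\Gamma)$ holds and
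$\LM(\Gamma)$ fails.
\end{prop}
\begin{proof}
A \emph{task} consists of a Borel set $D\subseteq\I$ with $m(D)>0$ and
finitely many Borel maps $f_j:D\to\I$ all of whose fibres are null. For
each task, the set of $(u,v)\in D^2$ such that $f_j(u)=f_j(v)$ for some
$j$ is null. Mycielski's theorem \cite{Mycielski} says that for every
null binary relation on $\I$ there is a perfect set with no two distinct
points related. Transferring it to $D$, we get a subset of $D$ of size
$\cont$ on which every $f_j$ is injective.

Enumerate the tasks in order type $\cont$, and build disjoint sets
$A,A'\subseteq\I$ by adding finitely many points at each step. To handle
a task, choose $u\in D$ such that no $f_j(u)$ has been put in $A'$, and
put all the $f_j(u)$ in $A$. Then put in $A'$ a point of $D$ that is not
yet in $A$. Both choices are possible because fewer than $\cont$ points
have been used. In the end $A$ and $A'$ are thick, so $A$ is
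nonmeasurable.

Let $\Gamma(X)$ consist of the finite unions of \emph{basic} sets
$G=E\cap\bigcap_{j<k}f_j^{-1}(A)$, where $E\subseteq X$ and
$f_j:X\to\I$ are Borel. This is a pointclass containing $A$. To a basic
$G\subseteq\I$ presented in this way we associate the Borel superset
\[
\widehat G:=E\setminus\bigcup_{j<k}f_j^{-1}(N_j),\qquad
N_j:=\{v\notin A:m(f_j^{-1}(v))>0\}.
\]
(The sets $N_j$ are countable.) If $m(\widehat G)>0$, shrink
$\widehat G$ to a Borel set $D$ of positive measure on which each $f_j$
either is constant or has null fibres. The constant values lie in $A$,
and the remaining maps form a task on $D$. Hence $G\neq\varnothing$.

For basic $G$ and $G'$, the set associated to the joint presentation of
$G\cap G'$ is $\widehat G\cap\widehat{G'}$. So disjoint basic sets have
Borel supersets with null intersection, and the same follows for any two
disjoint sets in $\Gamma(\I)$. Two such sets cannot both be thick. Now
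apply Lemma~\ref{l:MS} and Theorem~\ref{th:main}.
\end{proof}

It was asked in \cite{ST} whether a counterexample needs a nonmeasurable
set at all. It does, even if the base space is not separable. Here DC is
the axiom of dependent choices, which suffices for
Lemmas~\ref{l:preimage}, \ref{l:MS} and~\ref{l:counter}.

\begin{prop}[ZF+DC]\label{p:ZF}
State and event bisimilarity coincide in all LMP, over arbitrary
measurable spaces, if and only if every subset of $\I$ is Lebesgue
measurable.
\end{prop}
\begin{proof}
If there is a nonmeasurable set, then $\MS$ fails for the class of all
sets, and Lemma~\ref{l:counter} applies. Conversely, assume that all
subsets of $\I$ are measurable. Let $s\sim_et$ and $a\in L$, and let $Q$
be measurable and $\sim_e$-closed, so that $Q=\theta^{-1}(\theta(Q))$.
Let $\lambda$ be the common measure in (\ref{eq:theta}). It is a multiple
of a Borel image of $m$, so $\theta(Q)$ is $\lambda$-measurable by
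Lemma~\ref{l:preimage}(2). Take Borel sets
$E_0\subseteq\theta(Q)\subseteq E_1$ with $\lambda(E_0)=\lambda(E_1)$.
Then $\theta^{-1}(E_0)\subseteq Q\subseteq\theta^{-1}(E_1)$, whence
$\tau_a(s,Q)=\lambda(E_0)=\tau_a(t,Q)$.
\end{proof}

\section{Analysis of the projective classes}\label{sec:projective}

We now locate $\LC(\Gamma)$ for projective $\Gamma$. We denote the
constructible universe by $\cL$. A real is \emph{random} over a model if
it avoids all null Borel sets coded in that model. Our reference for
these notions and for random forcing is \cite{BJ}. We identify
$\langle\I,m\rangle$ with $2^\om$ and with $2^\om\times2^\om$, under the
coin-tossing measure, when convenient.

\subsection{The second level}

A pointclass $\Gamma$ has \emph{separation} if any two disjoint sets in
$\Gamma(X)$ are separated by a set in $\Delta(X)$. It has
\emph{reduction} if for all $A,A'\in\Gamma(X)$ there are disjoint
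$B\subseteq A$ and $B'\subseteq A'$ in $\Gamma(X)$ with
$B\cup B'=A\cup A'$.

\begin{lemma}\label{l:reduction}
If $\Gamma$ has separation, then $\LC(\Gamma)\iff\LM(\Delta)$. If
$\Gamma$ has reduction, then $\LC(\Gamma)\iff\LM(\Gamma)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:main} we may replace $\LC$ by $\MS$, and then the
first assertion is clear. For the second, suppose that $A\in\Gamma(\I)$
is nonmeasurable. The intersection $D$ of a hull of $A$ and a hull of
$A^\comp$ has positive measure, and both $A$ and $A^\comp$ are thick for
$\nu:=m|D$. Reduce $A\times\I$ and $\I\times A$ to disjoint sets
$B,B'\in\Gamma(\I^2)$. Then $B\supseteq A\times A^\comp$ and
$B'\supseteq A^\comp\times A$, so both are $(\nu\times\nu)$-thick. By
Lemma~\ref{l:MS}, $\MS(\Gamma)$ fails.
\end{proof}

\begin{theorem}\label{th:level2}
\begin{enumerate}
\item Each of $\LC(\bPi^1_2)$ and $\LC(\Del^1_2)$ is equivalent to
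  $\LM(\Del^1_2)$, and hence to: for every real $a$, some real is random
  over $\cL[a]$.
\item $\LC(\Sig^1_2)$ is equivalent to $\LM(\Sig^1_2)$, and hence to:
  \begin{equation}\label{eq:R}
  \text{for every real $a$, almost every real is random over $\cL[a]$.}
  \end{equation}
\item If ZFC is consistent, $\LC(\bPi^1_2)$ does not imply
  $\LC(\Sig^1_2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The class $\Sig^1_2$ has reduction and $\bPi^1_2$ has separation
\cite[Section 38]{Kechris}, while $\Del^1_2$ has both trivially. So
Lemma~\ref{l:reduction} applies. The reformulations in terms of random
reals are theorems of Ihoda and Shelah \cite{IS} and of Solovay,
respectively; see \cite[Chapter 9]{BJ}.

For 3, force over $\cL$ with the measure algebra of $2^{\om_1}$. Each
real of the extension is added by countably many coordinates, and the
remaining ones add a real that is random over it. On the other hand,
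random forcing preserves outer measure, so the constructible reals do
not form a null set, and (\ref{eq:R}) fails.
\end{proof}

\subsection{The third level and beyond}

From the third level on, ZFC does not decide which side has reduction or
separation, so we examine $\MS$ directly. For $\Sig^1_3$ we use the
following result, which is the core of Raisonnier's proof of Shelah's
theorem \cite{Shelah} on $\LM(\Sig^1_3)$.

\begin{theorem}[Raisonnier \cite{Raisonnier}]\label{th:rais}
Assume that $\LM(\Sig^1_2)$ holds and that $\om_1^{\cL[a]}=\om_1$ for
some real $a$. Then there is a proper filter on $\om$ that contains the
cofinite sets and is $\Sig^1_3$ and nonmeasurable as a subset of $2^\om$.
\end{theorem}

\begin{theorem}\label{th:sigma3}
$\LC(\Sig^1_3)$ implies that $\om_1$ is an inaccessible cardinal in
$\cL$.
\end{theorem}
\begin{proof}
Assume $\LC(\Sig^1_3)$. By Theorem~\ref{th:level2}, $\LM(\Sig^1_2)$
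holds. Suppose that $\om_1^{\cL[a]}=\om_1$ for some real $a$, and let $F$
be the filter of Theorem~\ref{th:rais}. It is non-null and invariant
under finite changes, so it is thick by the zero--one law. Taking
complements of subsets of $\om$ is a measure-preserving homeomorphism of
$2^\om$. Hence the dual ideal of $F$ is also a thick $\Sig^1_3$ set, and
it is disjoint from $F$. This contradicts Theorem~\ref{th:main} and
Lemma~\ref{l:MS}.

Thus $\om_1^{\cL[a]}<\om_1$ for every real $a$. It follows that $\om_1$
is not a successor cardinal in $\cL$. As it is regular, it is
inaccessible there.
\end{proof}

No large cardinal is needed on the other side. We use a kind of model in
which $\LM(\Del^1_3)$ is known to hold (Judah and Shelah \cite{JS}; see
also \cite[Section 9.4]{BJ}).

\begin{theorem}\label{th:pi3}
Let $\cV$ satisfy (\ref{eq:R}), and let $G\in2^{\om_1}$ be generic over
$\cV$ for the measure algebra. Then $\LC(\bPi^1_3)$ holds in $\cV[G]$.
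\end{theorem}
\begin{proof}
Put $\cV_\alpha:=\cV[G|\alpha]$. We use these standard properties of the
measure algebra. Every real of $\cV[G]$ lies in some $\cV_\beta$ with
$\beta<\om_1$. If $\alpha+\om\leq\beta<\om_1$, then $G|[\alpha,\beta)$,
reindexed by $\om$, is random over $\cV_\alpha$, and every real of
$\cV_\beta$ is its image under a Borel function coded in $\cV_\alpha$.
Finally, if a pair $(r,x)$ is random over a model $M$, then $x$ is random
over $M[r]$.

We first check that (\ref{eq:R}) holds in $\cV[G]$. A real
$b\in\cV[G]$ is the image of a real $r$, random over $\cV$, under a Borel
function with a code $c\in\cV$. So $b\in\cL[c][r]$. In $\cV$ there is a
null Borel set $N\subseteq2^\om\times2^\om$ that includes all null Borel
sets coded in $\cL[c]$, and these inclusions remain true in $\cV[G]$. By
Fubini's theorem and the randomness of $r$, the section $N_r$ is null. If
$x\notin N_r$, then $(r,x)$ is random over $\cL[c]$, and so $x$ is random
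over $\cL[b]$.

Now work in $\cV[G]$. Fix $\alpha<\om_1$ and put
$x:=G|[\alpha,\alpha+\om)$. We claim that \emph{$x$ belongs to every
thick $\bPi^1_3$ subset of $2^\om$ with parameter in $\cV_\alpha$}. Any
two $\bPi^1_3$ sets have their parameters in a common $\cV_\alpha$, so
the claim proves the theorem, by Lemma~\ref{l:MS} and
Theorem~\ref{th:main}.

Let $B=\{x':\neg\exists y\,\psi(x',y,a)\}$, where $\psi$ is $\Pi^1_2$ and
$a\in\cV_\alpha$. Suppose that $x\notin B$, and take $y$ with
$\psi(x,y,a)$. Choose a countable $\beta\geq\alpha+\om\cdot2$ with
$y\in\cV_\beta$, and put $z:=G|[\alpha+\om,\beta)$. Then $(x,z)$ is
random over $\cV_\alpha$, and $y=g(x,z)$ for a Borel function $g$ coded
in $\cV_\alpha$. Let $b\in\cV_\alpha$ be a real coding $a$ and $g$. The
set
\[
P:=\{(x',z'):\psi(x',g(x',z'),a)\}
\]
is $\Pi^1_2(b)$, and it contains the pair $(x,z)$, which is random over
$\cL[b]$.

By Shoenfield's absoluteness theorem, $(x,z)\in P$ holds in
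$\cL[b][x,z]$. So some condition $E$ of random forcing over $\cL[b]$
forces the generic pair to satisfy the definition of $P$. This $E$ is a
Borel set of positive measure. By absoluteness again, every pair in $E$
that is random over $\cL[b]$ belongs to $P$. By (\ref{eq:R}) these are
almost all the pairs in $E$, so $P$ includes a compact set of positive
measure. Its first projection is a compact set of positive measure that
misses $B$. Hence $B$ is not thick.
\end{proof}

Recall that $\LC(\Sig^1_1)$ and $\LC(\bPi^1_1)$ are theorems of ZFC
\cite{DEP,PST}. We can now account for all the other projective classes.

\begin{corollary}\label{c:strength}
\begin{enumerate}
\item If $\Gamma$ is one of $\Del^1_2$, $\bPi^1_2$, $\Sig^1_2$,
  $\Del^1_3$, $\bPi^1_3$, then $\LC(\Gamma)$ is independent of ZFC,
  provided that ZFC is consistent. Under the same proviso,
  $\LC(\bPi^1_3)$ does not imply $\LC(\Sig^1_3)$.
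\item If $\Gamma$ is $\Sig^1_3$, a projective class of level at least
  $4$, or the class of all projective sets, then ZFC${}+\LC(\Gamma)$ is
  equiconsistent with ZFC plus the existence of an inaccessible cardinal.
\end{enumerate}
The same statements hold for the existence of semi-pullbacks in
$\mathbf{LMP}(\Gamma)$ and for the transitivity of span-bisimilarity.
\end{corollary}
\begin{proof}
In $\cL$, $\LC(\Del^1_2)$ fails, by \cite{ST} or
Theorem~\ref{th:level2}. Now take a ccc extension of $\cL$ that satisfies
Martin's Axiom and $\cont>\aleph_1$. There each $\cL[a]$ codes at most
$\aleph_1$ null sets and their union is null, so (\ref{eq:R}) holds.
Theorem~\ref{th:pi3} gives a further ccc extension satisfying
$\LC(\bPi^1_3)$, and hence $\LC(\Gamma)$ for the five classes in 1. In it
$\om_1=\om_1^\cL$, so $\LC(\Sig^1_3)$ fails by Theorem~\ref{th:sigma3}.

Each class in 2 includes $\Sig^1_3$, so Theorem~\ref{th:sigma3} gives one
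direction. For the other, Solovay \cite{Solovay} obtained from an
inaccessible a model of ZFC in which all projective sets are measurable.
The last sentence follows from Theorem~\ref{th:main}.
\end{proof}

\section{The gap between the two bisimilarities}\label{sec:zhou}

Given an LMP $\lmp S$, put $R_0:={\sim_e}$ and
$R_{\alpha+1}:=\mathcal O(R_\alpha)$, and take intersections at limit
ordinals. This is a decreasing sequence of equivalence relations whose
final value is $\sim_s$ \cite{Zhou,MST}. The \emph{Zhou ordinal}
$\Zh(\lmp S)$ is the least $\alpha$ such that $R_{\alpha+1}=R_\alpha$.
The counterexample of \cite{ST} has Zhou ordinal $1$. We show that two
disjoint thick sets suffice to produce every possible value.

Let $\Gamma$ be a $\sigma$-pointclass, and let $B_0,B_1\in\Gamma(\I)$ be
disjoint and thick. Take a Borel map $g:\I\to\I^\om$ that carries $m$ to
the product measure, and put
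\[
P_z:=g^{-1}\Bigl(\prod_{n\in\om}B_{z(n)}\Bigr)\qquad(z\in2^\om).
\]
These sets are pairwise disjoint, and they are thick by
Lemma~\ref{l:preimage}. Let $P$ be their union, and let $c:P\to2^\om$
take the value $z$ on $P_z$. Applying $c$ coordinatewise gives a
surjection $c:P^{<\om}\to(2^\om)^{<\om}$, whose domain is a subset of the
Polish space $Y:=\I^{<\om}$.

For every Borel $E\subseteq(2^\om)^{<\om}$ we have
$c^{-1}(E)\in\Gamma(Y)$. Indeed, the sets $E\subseteq(2^\om)^k$ such that
$c^{-1}(E)$ and $c^{-1}((2^\om)^k\setminus E)$ are both in $\Gamma$ form
a $\sigma$-algebra. It contains each set $\{t:t_j(n)=0\}$, because
$P=g^{-1}((B_0\cup B_1)^\om)$ is in $\Gamma$, and for $u\in P$ we have
$c(u)(n)=i$ if and only if $g(u)_n\in B_i$.

Fix distinct $b_0,b_1\in2^\om$ and put $K:=2^\om\setminus\{b_0,b_1\}$.
Let $T\subseteq K^{<\om}$ be a \emph{tree}, that is, a nonempty set
closed under initial segments. Its successive prunings are
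\[
T_0:=T,\qquad T_{\alpha+1}:=\{t\in T:\exists z\ t\cat z\in T_\alpha\},
\qquad T_\lambda:=\bigcap_{\alpha<\lambda}T_\alpha\quad(\lambda\text{ limit}).
\]
The \emph{pruning rank} of $T$ is the least $\alpha$ such that
$T_{\alpha+1}=T_\alpha$.

For $i=0,1$, let $T^i$ consist of the members of $T$ followed by any
finite number (possibly zero) of copies of $b_i$. Thus $T^0\cap T^1=T$.
Put
\[
S_T:=\{(y,i):i\in\{0,1\},\ y\in c^{-1}(T^i)\}\subseteq Y\times\{0,1\}.
\]
This is a $\Gamma$ space whenever $T$ is Borel. Fix a Borel injection
$e:Y\to\I$. For $(y,i)\in S_T$ and Borel $E\subseteq Y\times\{0,1\}$,
define
\begin{equation}\label{eq:kernel}
\tau((y,i),E\cap S_T):=e(y)\cdot m\{u\in\I:(y\cat u,i)\in E\}.
\end{equation}
We have $(y\cat u,i)\in S_T$ for every $u$ in the thick set $P_{b_i}$. So
$S_T$ is thick for the measure on the right-hand side, and
(\ref{eq:kernel}) defines its trace. By Fubini's theorem it depends
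measurably on $(y,i)$. Let $\lmp S_T$ be the LMP in which every label has
this kernel.

\begin{lemma}\label{l:rank}
$\Zh(\lmp S_T)$ is the pruning rank of $T$.
\end{lemma}
\begin{proof}
Since $\tau((y,i),S_T)=e(y)$, event-bisimilar states have the same first
coordinate. Hence $R_\alpha$ is determined by the set
\[
D_\alpha:=\{y:(y,0),(y,1)\in S_T\text{ and }(y,0)\mathrel{R_\alpha}(y,1)\}.
\]
As $c$ is onto, it is enough to prove that $D_\alpha=c^{-1}(T_\alpha)$
for all $\alpha$. We use induction.

By (\ref{eq:kernel}), the sets $(E\times\{0,1\})\cap S_T$ with
$E\in\B(Y)$ form a stable $\sigma$-algebra. So $(y,0)\sim_e(y,1)$
whenever both are states, and $D_0=c^{-1}(T^0\cap T^1)=c^{-1}(T)$. The
limit case is clear. For the successor case, let $y\in D_0$.

Suppose that $c(y)\cat z\in T_\alpha$ for some $z$, and let $E\cap S_T$
be $R_\alpha$-closed, with $E$ Borel. For $u\in P_z$ we have
$y\cat u\in D_\alpha$, so $(y\cat u,0)\in E$ if and only if
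$(y\cat u,1)\in E$. The two Borel sets $\{u:(y\cat u,i)\in E\}$ thus
agree on the thick set $P_z$, and so they have the same measure. Hence
$y\in D_{\alpha+1}$.

Suppose instead that there is no such $z$. Then no $y\cat u$ is in
$D_\alpha$, so the measurable set
$Q:=\{(y\cat u,0):u\in\I\}\cap S_T$ is $R_\alpha$-closed. Since
$\tau((y,0),Q)=e(y)>0$ and $\tau((y,1),Q)=0$, we get
$y\notin D_{\alpha+1}$.
\end{proof}

\begin{theorem}\label{th:zhou}
\begin{enumerate}
\item The Zhou ordinals of LMP over separable metrizable spaces are
  exactly the ordinals below $\cont^+$.
\item If $\Gamma$ is a $\sigma$-pointclass and $\LC(\Gamma)$ fails, then
  every ordinal $\beta\leq\om_1$ is the Zhou ordinal of an LMP over a
  $\Gamma$ space.
\end{enumerate}
\end{theorem}
\begin{proof}
A separable metrizable space has at most $\cont$ pairs of points, and
each step before $\Zh(\lmp S)$ removes a pair. So $\Zh(\lmp S)<\cont^+$.

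For the rest of 1, let $\Gamma$ be the class of all sets, for which $\MS$
fails. For 2, $\MS(\Gamma)$ fails by Theorem~\ref{th:main}. In both cases
Lemma~\ref{l:MS} provides $B_0$ and $B_1$. By Lemma~\ref{l:rank}, it
remains to find a tree of each pruning rank $\beta<\cont^+$, which must
be Borel when $\beta\leq\om_1$.

Fix $*\in K$ and identify $\beta$ with a subset of $K\setminus\{*\}$. Let
$T$ consist of the finite sequences $(*,\dots,*)$, including the empty
one, and the strictly decreasing sequences of ordinals below $\beta$. The
former are never pruned. A nonempty decreasing sequence is in $T_\alpha$
if and only if its last entry is at least $\alpha$. So $T$ has pruning
rank $\beta$, and it is countable, hence Borel, if $\beta<\om_1$.

For a Borel tree of pruning rank $\om_1$, identify $\om$ and the space of
linear orders on $\om$ with Borel subsets of $K\setminus\{*\}$. Let $T$
consist of the sequences $(*,\dots,*)$ and the sequences
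$(\prec,n_1,\dots,n_k)$, where $k\geq0$, $\prec$ is a linear order on
$\om$, and $n_1\succ\dots\succ n_k$. The root is never pruned. Every other
node has countably many extensions, so it is pruned at a countable stage
or never. Thus $T_{\om_1+1}=T_{\om_1}$. If $\prec$ is a wellorder in
which $n$ has rank $\alpha$, then
$(\prec,n)\in T_\alpha\setminus T_{\alpha+1}$. So the pruning rank is
exactly $\om_1$.
\end{proof}

In particular, in $\cL$ there is a process with one label over a
$\Del^1_2$ space in which $\om_1$ steps separate event bisimilarity from
state bisimilarity.

\section{Conclusions \& an Open Problem}

The logical characterization of state bisimulation, the existence of
semi-pullbacks and the transitivity of span-bisimilarity are all
equivalent to one regularity property of the underlying pointclass,
namely measurable separation. The unprovability theorem of \cite{ST} is
the first case in a complete list of consistency strengths for the
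projective classes, in which inaccessible cardinals become necessary
precisely at $\Sig^1_3$. When the characterization fails for a projective
class, all Zhou ordinals up to $\om_1$ occur in it. Without definability
restrictions, all ordinals below $\cont^+$ occur.

At the second level we also identified measurable separation with
classical measurability statements. We have not been able to do this at
higher levels. For $n\geq3$, does ZFC prove
\[
\LC(\Sig^1_n)\iff\LM(\Sig^1_n)\qquad\text{and}\qquad
\LC(\bPi^1_n)\iff\LM(\Del^1_n)\,?
\]
By Lemma~\ref{l:reduction}, both equivalences hold whenever $\Sig^1_n$
has reduction, since $\bPi^1_n$ then has separation. The first would fail
in a model of $\Sig^1_n$ separation in which $\LM(\Del^1_n)$ holds and
$\LM(\Sig^1_n)$ does not. Hoffelner \cite{Hoffelner} forced $\Sig^1_3$
separation without large cardinals, but Theorem~\ref{th:sigma3} shows
that combining it with $\LM(\Del^1_3)$ requires an inaccessible.

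\end{document}
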